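\documentclass{scrartcl}
\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage{tikz}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{question}[lemma]{Question}

\newcommand{\eoe}{\leavevmode\unskip\nobreak\hfill\quad$\triangle$}
\newcommand{\A}{\mathbb A}
\newcommand{\bA}{\mathbf A}
\newcommand{\Fp}{\mathbb F_p}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\operatorname{E}}
\newcommand{\CSP}{\operatorname{CSP}}
\newcommand{\Sol}{\operatorname{Sol}}
\newcommand{\LL}{\mathrm L}
\newcommand{\ModL}[1]{\mathrm{Mod}_{#1}\mathrm L}
\newcommand{\PL}{{\oplus}\mathrm L}
\newcommand{\cC}{\mathcal C}
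\newcommand{\cM}{\mathcal M}
\newcommand{\cS}{\mathcal S}
\newcommand{\Prim}{\mathfrak P}
\newcommand{\Sym}{\mathrm S}
\newcommand{\Alt}{\mathrm A}

\title{Solvable Mal'cev constraints modulo logspace reductions and iterated modular counting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the exact complexity of the constraint satisfaction problem of every finite core whose idempotent polymorphism algebra is solvable and has a Mal'cev operation. To such a structure we attach a finite poset whose elements are labelled by primes. An element with label $p$ stands for a $\ModL p$ machine that may query the elements above it. We prove that the constraint satisfaction problem is complete, under logspace Turing reductions, for the resulting class. For instance, the coset problem of the symmetric group $\Sym_4$ is complete for $\PL^{\ModL3^{\PL}}$.
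\end{abstract}

\tableofcontents

\section{Introduction}

By the theorem of Bulatov and Zhuk, the \emph{constraint satisfaction problem} (CSP) of a finite structure is in P or NP-complete~\cite{Bul,Zhuk20}. It remains to classify the tractable problems up to logspace reductions. This task motivates the study of primitive positive (pp-) constructability, because pp-constructions yield such reductions~\cite{BOP}. Bodirsky, Starke, and Vucaj~\cite{BSV} described the pp-constructability order of smooth digraphs in terms of finite sets of primes. For tractable smooth digraphs the primes do not affect the complexity, since all these CSPs are in $\LL$. Primes start to matter when a structure can express linear equations over $\Fp$, which makes its CSP hard for $\ModL p$~\cite{LT}.

Few exact classifications are known. Over two elements every CSP is in $\mathrm{AC}^0$ or complete for $\LL$, NL, $\PL=\ModL2$, P, or NP~\cite{ABISV}. For structures with a \emph{conservative} Mal'cev polymorphism, Bodirsky and Moorhead proved that the CSP is in $\LL$ or $\PL$-complete~\cite{BM}. Only one prime occurs in these results. General Mal'cev CSPs are in P~\cite{BD}, and a recent preprint of Delic and Syed places them in DET~\cite{DS}, but their precise complexity is open~\cite{BM,Zhuk26}. Different primes can interact here: Lichter and Pago combined equations modulo $2$ and $3$ to defeat several affine relaxations~\cite{LP}. The result closest to ours is due to Arvind, Kurur, and Vijayaraghavan~\cite{AKV}. They showed that isomorphism of graphs with bounded colour classes, a problem about cosets of groups, lies in the oracle hierarchy over the classes $\ModL k$, and that it is hard for every level if the bound is large enough. This does not determine the level of a given structure.

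In this article we determine that level for all structures whose polymorphism algebra is a \emph{solvable} Mal'cev algebra (Theorem~\ref{thm:main}). They include linear equations over finite modules and the subgroup problems of Feder and Vardi~\cite{FV} for all finite solvable groups. The answer depends on the order in which the primes sit in the algebra, and not only on the set of primes. Here are the classes for four groups with the same prime divisors:
\[
\Z_6\colon\ \LL^{\PL\,\cup\,\ModL3},\qquad
\Sym_3\colon\ \PL^{\ModL3},\qquad
\Alt_4\colon\ \ModL3^{\PL},\qquad
\Sym_4\colon\ \PL^{\ModL3^{\PL}}.
\]
The theorem does not cover Mal'cev algebras that are not solvable.

The difficult half is the upper bound. Solving an instance layer by layer uses one oracle level per layer, which is too much even for nilpotent algebras. Our algorithm never solves a layer. It only asks whether certain linear systems over $\Fp$ are feasible, and each system consults only those other systems that the structure can really simulate in that position.

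The linear systems are the higher-level affine relaxations modulo $p$, which are dual to Nullstellensatz refutations. Barto, Hadek, and Zhuk~\cite{BHZ} studied them as algorithms for CSPs. Zhuk~\cite{Zhuk26} proved that, combined with singleton tests and arc consistency, they solve all tractable CSPs. We do not use these results, since we need to control the number and the order of the oracle levels. Three ideas in our proofs are borrowed: minimal idempotent polynomials come from tame congruence theory~\cite{HM}, retracting a whole instance along a polynomial goes back to Mar\'oti~\cite{Mar}, and the alternation between shrinking domains and dropping constraints follows Zhuk~\cite{Zhuk20}.

\subsection*{Outline}
Section~\ref{sec:prelim} fixes the terminology. In Section~\ref{sec:pairs} we define the labelled poset and state the classification. The lower bound is proved in Section~\ref{sec:lower}. In Section~\ref{sec:pseudo} we show that a solution of the relaxation can be concentrated on one fibre of a linear quotient (Lemma~\ref{lem:fibre}). From this we derive in Section~\ref{sec:primary} a criterion for the relaxation to be exact (Theorem~\ref{thm:primary}). Section~\ref{sec:upper} contains the algorithm, and Section~\ref{sec:groups} works out the classification for groups.

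\section{Preliminaries}\label{sec:prelim}

\subsection*{Notation}
\begin{itemize}
\item For sets $D_v$, $v\in V$, and $t\subseteq V$ we put $D_t\coloneqq\prod_{v\in t}D_v$. The projections of $x\in D_V$ and $Y\subseteq D_V$ to $D_t$ are $x_t$ and $Y_t$.
\item The subalgebra generated by $X$ is $\langle X\rangle$.
\item A \emph{unary polynomial} of an algebra is a map $x\mapsto f(x,c_1,\dots,c_j)$, where $f$ is a term operation. The elements $c_i$ are its \emph{parameters}.
\item As an algebra, $\Fp$ has the single operation $x-y+z$.
\end{itemize}

\subsection{Solvable Mal'cev algebras}

All algebras in this article are finite and idempotent. A term $m$ is a \emph{Mal'cev term} if $m(x,y,y)\approx m(y,y,x)\approx x$. A congruence $\beta$ of an algebra with such a term is \emph{abelian} if every basic operation $f$ satisfies
\begin{equation}\label{eq:abelian}
f\bigl(m(x_1,y_1,z_1),\dots,m(x_j,y_j,z_j)\bigr)=m\bigl(f(\boldsymbol x),f(\boldsymbol y),f(\boldsymbol z)\bigr)
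\quad\text{whenever }x_i\mathrel\beta y_i\mathrel\beta z_i .
\end{equation}
Then \eqref{eq:abelian} also holds for term operations with some arguments fixed. The algebra is \emph{solvable} if there is a chain of congruences from equality to the full relation in which all factors $\beta/\alpha$ are abelian. We use the following standard facts~\cite{FM}.
\begin{enumerate}[label=(M\arabic*)]
\item\label{M1} In a Mal'cev algebra every reflexive compatible binary relation is a congruence. Surjective homomorphisms map congruences to congruences and blocks onto blocks.
\item\label{M2} Each block of an abelian congruence is an abelian group, with an arbitrary element as zero, on which $m(x,y,z)=x-y+z$. The congruence has \emph{exponent $p$} if all blocks are $\Fp$-vector spaces.
\item\label{M3} Solvability passes to subalgebras, quotients, and finite products. A minimal congruence of a solvable algebra is abelian of prime exponent.
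\end{enumerate}
For integers $c_i$ with sum $1$ we write $\sum c_ix_i$ for a fixed term in $m$ that has this meaning in abelian groups.

\subsection{Templates and systems}

A \emph{template} is a finite structure $\A$ with finite relational signature in which every singleton is a relation. Every finite structure with finite relational signature has the same pp-constructability type as a template, obtained by adding the singletons to its core~\cite{BOP}. Let $\bA$ be the algebra of all polymorphisms of $\A$. The template is \emph{solvable} if $\bA$ has a Mal'cev term $m$ and is solvable. Throughout, $\A$ is a solvable template and $r\geq2$ bounds its arities.

A \emph{system} $\cS$ consists of a finite set $V$ of variables, solvable algebras $D_v$ with a common signature and a common Mal'cev term $m$, and a set of \emph{constraints} $(t,R)$. Here $t$ is a \emph{scope}, that is, a nonempty subset of $V$ with at most $r$ elements, and $R$ is a possibly empty subalgebra of $D_t$. The set of solutions is $\Sol(\cS)\subseteq D_V$. A \emph{subsystem} has the same variables and some of the constraints. A system is \emph{plain} if $m$ is the only basic operation. Instances of $\CSP(\A)$ are systems with $D_v=\bA$ for all $v$.

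\subsection{Modular logspace classes}

A language is in $\ModL p$ if there is a nondeterministic logspace machine whose number of accepting paths is not divisible by $p$ exactly on the words of the language. Let $\mathcal K$ be $\LL$ or $\ModL p$, and let $\mathcal O$ be a class of languages. A language $\Lambda$ is in $\mathcal K^{\mathcal O}$ if the following data exist: a logspace algorithm that produces from an input $x$ a list of queries to finitely many fixed languages in $\mathcal O$, and a language $\Lambda_0\in\mathcal K$ such that
\[x\in\Lambda\quad\text{if and only if}\quad(x,\text{list of answers})\in\Lambda_0 .\]
This is the usual relativisation for logspace machines~\cite{RST}. For a prime $p$, the class $\ModL p$ is closed under complement, contains the feasibility problem for linear systems over $\Fp$, and equals $\ModL p^{\ModL p}$~\cite{BDHM,HRV}. Hence $\ModL p^{\mathcal O}$ is closed under complement, and adjacent oracle levels with the same prime can be merged.

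\section{Primitive pairs}\label{sec:pairs}

The purpose of this section is to define the invariant that determines the complexity of $\CSP(\A)$.

\begin{definition}
A \emph{primitive pair} of $\bA$ is a pair $(K,S)$, where $K$ is a homomorphic image of a subalgebra of $\bA^r$ and $S$ is a nonempty maximal proper subalgebra of $K$ that is not a union of blocks of any congruence other than equality.
\end{definition}

\begin{lemma}\label{lem:transversal}
Let $\beta$ be a minimal congruence of a solvable Mal'cev algebra $K$, and let $S$ be a proper subalgebra that meets every $\beta$-block. Then $S$ meets every block exactly once, and $S$ is maximal.
\end{lemma}
\begin{proof}
The relation $\{(x,m(x,s,s'))\mid s,s'\in S,\ x\mathrel\beta s\mathrel\beta s'\}$ is reflexive, and it is compatible by \eqref{eq:abelian}. So it is a congruence contained in $\beta$. If it were $\beta$, then $S$ would be a union of $\beta$-blocks and hence equal to $K$. Thus it is equality, and $S$ contains only one element of each block. The same applies to every proper subalgebra containing $S$.
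\end{proof}

We fix one representative of each isomorphism type of primitive pairs. For each representative $\pi=(K,S)$ we fix a minimal congruence $\beta_\pi$ of $K$ and call its exponent $p(\pi)$ the \emph{label} of $\pi$. The union of the blocks that meet $S$ is a subalgebra larger than $S$, so it is $K$. By Lemma~\ref{lem:transversal}, $S$ is a transversal of $\beta_\pi$.

\begin{definition}
We write $(K,S)\leq(K',S')$ if there are a subalgebra $H$ of $K'$ and a surjective homomorphism $g\colon H\to K$ with $g(H\cap S')=S$. The representatives form a finite poset $\Prim(\bA)$ under $\leq$. Starting from the maximal elements, define
\[
\cC(\pi)\coloneqq\ModL{p(\pi)}^{\ \bigcup_{\pi'>\pi}\cC(\pi')}
\qquad\text{and}\qquad
\cC(\bA)\coloneqq\LL^{\bigcup_{\pi}\cC(\pi)} .
\]
\end{definition}

\begin{example}\label{ex:S3}
Let $\bA=(\Sym_3;xy^{-1}z)$. We will see in Section~\ref{sec:groups} that the primitive pairs are $(\Z_2,1)$, $(\Z_3,1)$, and $(\Sym_3,\Z_2)$, with labels $2$, $3$, and $3$. Taking for $H$ another subgroup of order two, or the subgroup of order three, shows that the last pair lies above the other two. Hence $\cC(\bA)=\PL^{\ModL3}$. \eoe
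\end{example}

The next four sections prove the following classification.

\begin{theorem}\label{thm:main}
Let $\A$ be a solvable template. Then $\CSP(\A)$ is complete for $\cC(\bA)$ under logspace Turing reductions.
\end{theorem}

Primitive pairs enter the proof as the possible reasons why a tuple is missing from a relation.

\begin{lemma}\label{lem:top}
Let $t$ be a scope, let $Z$ be a nonempty subalgebra of $\bA^t$, and let $u\in A^t\setminus Z$. Then there are $\pi=(K,S)\in\Prim(\bA)$ and a surjective homomorphism $g\colon\langle Z,u\rangle\to K$ with $g(Z)=S$.
\end{lemma}
\begin{proof}
Take a congruence of $\langle Z,u\rangle$ that is maximal with the property that $Z$ misses one of its blocks. Let $K$ be the quotient and $S$ the image of $Z$. Then $S$ meets all blocks of every congruence of $K$ other than equality. By Lemma~\ref{lem:transversal}, the pair is primitive.
\end{proof}

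We call such a $\pi$ a \emph{top} of $(Z,u)$. Note that $g(u)\notin S$.

\section{Simulating oracle computations}\label{sec:lower}

In this section we prove the lower bound. We use pp-formulas whose variables range over the algebras $K$ with $(K,S)\in\Prim(\bA)$. Their relations come from a fixed finite set of subalgebras of products of these algebras.

Satisfiability of such formulas reduces to $\CSP(\A)$ in logspace. Indeed, replace each variable by $r$ variables over $A$ and each relation by its preimage. The preimages are preserved by all polymorphisms and hence pp-definable in $\A$~\cite{Gei}. Equalities can be eliminated in logspace~\cite{Rei}.

\begin{definition}
A primitive pair $(K,S)$ \emph{simulates} a language $\Lambda$ if one can compute in logspace from $x$ a pp-formula with one free variable that defines $K$ if $x\in\Lambda$, and defines $S$ otherwise.
\end{definition}

\begin{lemma}\label{lem:simulate}
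Every $\pi\in\Prim(\bA)$ simulates every language in $\cC(\pi)$.
\end{lemma}
\begin{proof}
Let $\pi=(K,S)$ and $p=p(\pi)$. We use induction from the top of the poset. If $\pi'>\pi$, then $\pi$ simulates every language that $\pi'$ simulates: compose the formula with the graph of the homomorphism $g$. So $\pi$ simulates every language in $\bigcup_{\pi'>\pi}\cC(\pi')$, and this class is closed under complement.

Let $\sigma\colon K\to S$ send each element to the element of $S$ in its $\beta_\pi$-block. This is a homomorphism. We regard each block as an $\Fp$-vector space whose zero lies in $S$. By \eqref{eq:abelian}, the addition relation
\[\{(a,b,m(a,\sigma(a),b))\mid a\mathrel{\beta_\pi}b\}\]
is a subalgebra of $K^3$. Hence we can write down homogeneous linear equations whose unknowns all lie in one common block. The constraint $y\in S$ then means $y=0$.

Let $\Lambda\in\cC(\pi)$. From $x$ we compute in logspace the acyclic graph of time-stamped configurations of the machine for $\Lambda_0$, leaving the oracle answers open. It has a source and a sink, and each edge is labelled by `true', by a query, or by a negated query. We have $x\in\Lambda$ if and only if $p$ does not divide the number $N$ of paths from the source to the sink all of whose labels are true.

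Introduce unknowns $y_c$ for the vertices and $y_e,y'_e$ for the edges. For each vertex $c$ other than the source, require that $y_c$ is the sum of the $y_e$ over the incoming edges. For an edge $e$ leaving $c$, require $y_e=y_c+y'_e$. Finally, attach two simulating formulas to $e$. The first forces $y'_e=0$ if the label of $e$ is true, and otherwise imposes nothing. The second forces $y_e=0$ if the label is false, and otherwise imposes nothing.

Thus $y_e=y_c$ for true edges and $y_e=0$ for false edges. In each block there is one solution for every value of $y_{\mathrm{source}}$, and it satisfies $y_{\mathrm{sink}}=N\cdot y_{\mathrm{source}}$. With $y_{\mathrm{sink}}$ as the free variable, the formula defines $K$ if $p\nmid N$, and $S$ otherwise.
\end{proof}

Fixing the free variable to an element of $K\setminus S$ gives the lower bound.

\begin{corollary}\label{cor:lower}
Every language in some $\cC(\pi)$ has a logspace many-one reduction to $\CSP(\A)$. Every language in $\cC(\bA)$ has a logspace Turing reduction to $\CSP(\A)$.
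\end{corollary}

\section{Pseudo-solutions modulo a prime}\label{sec:pseudo}

Fix a prime $p$ and a system $\cS$. For a function $a\colon D_V\to\Fp$ and $t\subseteq V$, the \emph{marginal} $a_t\colon D_t\to\Fp$ is obtained by summing over the other coordinates. The \emph{weight} of $a$ is $\sum_xa(x)$, and we write $\E_af\coloneqq\sum_xa(x)f(x)$. The indicator function of a point $z$ is $\delta_z$. A function on $D_V$ has \emph{width $j$} if it is a sum of functions that each depend on at most $j$ variables.

\begin{definition}
Let $\cM_d$ be the vector space of all $a\colon D_V\to\Fp$ such that, for $|t|\leq d$, the marginal $a_t$ vanishes on every tuple that violates a constraint with scope contained in $t$. A \emph{pseudo-solution of degree $d$} is an element of $\cM_d$ of weight $1$.
\end{definition}

Two closure properties are immediate.
\begin{enumerate}[label=(P\arabic*)]
\item\label{P1} If $a\in\cM_{d+j}$ and $f$ has width $j$, then $fa\in\cM_d$. In particular, if $|t|\leq j$ and $a_t(u)\neq0$, then we can \emph{condition} on $x_t=u$: multiplying $a$ by the indicator of this event and rescaling gives a pseudo-solution of degree $d$.
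\item\label{P2} Suppose that $\omega\colon D_V^j\to D_V$ acts coordinatewise and preserves all constraints. If $a^1,\dots,a^j\in\cM_d$, then the image of $a^1\otimes\dots\otimes a^j$ under $\omega$ is in $\cM_d$, and its weight is the product of the weights. This applies to term operations in which some arguments are fixed to solutions.
\end{enumerate}

For the rest of this section, $\cS$ is plain, its domains have at most $n$ elements, and it has a solution $z$. For some of its constraints $(t_i,R_i)$, $i\in I$, we are given homomorphisms $h_i\colon R_i\to\Fp$ with $h_i(z_{t_i})=0$. Extending them by zero, we regard them as one map $h\colon D_V\to\Fp^I$ whose coordinates have width $r$. The goal is to condition on all the $h_i$ at once, although their number is unbounded.

\begin{lemma}\label{lem:fibre}
For every $k\geq r$ there is a number $d^*=d^*(k,n,p)\geq k$ with the following property. Let $\mu$ be a pseudo-solution of degree $d^*$ and $\bar w\coloneqq\E_\mu h$. Then the system in which each $R_i$ is replaced by $h_i^{-1}(\bar w_i)$ has a pseudo-solution of degree $k$.
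\end{lemma}

The idea is to start with one sample and to correct its deviation from $\bar w$ by a second sample, the remaining deviation by a third, and so on. A test that ignores one of the samples sees no deviation at the end. We then combine the samples by translations from a $p$-group, which makes every local test a sum of tests that each ignore a sample.

\subsection{Prescribing the values of the homomorphisms}

The spaces $W_d\coloneqq\{\E_ah\mid a\in\cM_d\}$ form a decreasing chain of subspaces of $\Fp^I$. By \ref{P1}, if a linear form $\ell$ vanishes on $W_d$, then
\begin{equation}\label{eq:forms}
\E_a[f\cdot\ell(h)]=0\qquad\text{for all $a\in\cM_{d+j}$ and all $f$ of width $j$.}
\end{equation}
Polynomials on $\Fp^I$ are identified with the functions that they define. Given a subspace $W$, every polynomial $\varphi$ of degree at most $g$ can be written as
\begin{equation}\label{eq:divide}
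\varphi=\varphi'+\sum\nolimits_c\ell_c\psi_c ,
\end{equation}
where the $\ell_c$ are linear forms vanishing on $W$, the $\psi_c$ have degree less than $g$, and $\varphi'$ has the same degree as $\varphi|_W$. To see this, choose coordinates adapted to $W$. If $\varphi|_W=0$, then $\varphi'=0$.

\begin{lemma}\label{lem:kernel}
Let $g\geq1$ and $d\geq gr$. There is a polynomial map $\kappa\colon\Fp^I\to\cM_d$ of degree at most $g$ such that all its values have weight $1$, $\kappa(0)=\delta_z$, and
\[\E_{\kappa(w)}\varphi(h)=\varphi(w)\quad\text{for all $w\in W_{d+g^2r}$ and all $\varphi$ of degree at most $g$.}\]
\end{lemma}
\begin{proof}
We first prove by induction on $g\geq0$, for all $d\geq gr$: if $\varphi$ has degree at most $g$ and $\E_a\varphi(h)=0$ for all $a\in\cM_d$, then $\varphi$ vanishes on $W_{d+g^2r}$. For $g=0$ take $a=\delta_z$.

Let $g\geq1$ and $w_1,\dots,w_g\in W_d$. Choose $a^j\in\cM_d$ with $\E_{a^j}h=w_j$. Subtracting multiples of $\delta_z$, we may assume that each $a^j$ has weight $0$. Combine $a^1,\dots,a^g$ by iterating the map $(x,y)\mapsto m(x,z,y)$. This map adds the values of $h_i$ on tuples that satisfy $R_i$, and $\varphi(h)$ has width $gr\leq d$. So \ref{P2} and the assumption give
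\[\E_{a^1\otimes\dots\otimes a^g}\,\varphi\bigl(h(x^1)+\dots+h(x^g)\bigr)=0 .\]
Monomials that miss some $h(x^j)$ contribute nothing, because $a^j$ has weight $0$. The other monomials form the multilinear part, and they contribute the iterated difference $\Delta_{w_1}\cdots\Delta_{w_g}\varphi$. Thus all $g$-fold differences of $\varphi|_{W_d}$ vanish, and this function has degree less than $g$.

Apply \eqref{eq:divide} with $W=W_d$. By \eqref{eq:forms} we have $\E_a\varphi'(h)=0$ for all $a\in\cM_{d+gr}$. By induction, $\varphi'$ vanishes on $W_{d+gr+(g-1)^2r}\supseteq W_{d+g^2r}$. On this space $\varphi=\varphi'$, which proves the claim.

Now consider the linear map that sends $a\in\cM_d$ to the functional $\varphi\mapsto\E_a\varphi(h)$ on polynomials of degree at most $g$. By the claim and linear duality, its image contains the evaluation $\mathrm{ev}_w$ at every $w\in W_{d+g^2r}$. Choose a linear right inverse $\iota$ on the image with $\iota(\mathrm{ev}_0)=\delta_z$, and a linear projection $\mathrm{pr}$ of $\Fp^I$ onto $W_{d+g^2r}$. Then $\kappa(w)\coloneqq\iota(\mathrm{ev}_{\mathrm{pr}(w)})$ is as required.
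\end{proof}

\begin{lemma}\label{lem:chain}
For all $M\geq1$ and $k\geq r$ there is a number $d^*\geq k$, depending only on $M$, $k$, and $r$, such that for every $\bar w\in W_{d^*}$ there is a function $\nu\colon D_V^M\to\Fp$ of weight $1$ with the following properties.
\begin{enumerate}[label=(\arabic*)]
\item $\nu$ is a linear combination of tensor products of elements of $\cM_{2k}$.
\item If $f_1,\dots,f_M$ have width $k$ and at least one of them is the constant $1$, then
\[\E_\nu\Bigl[\prod\nolimits_jf_j(x^j)\cdot\Bigl(\bar w_i-\sum\nolimits_jh_i(x^j)\Bigr)\Bigr]=0\qquad\text{for all }i\in I.\]
\end{enumerate}
\end{lemma}
\begin{proof}
Put $g_j\coloneqq2^{M-j}$, $d_M\coloneqq2k+r$, and $d_j\coloneqq d_{j+1}+g_{j+1}^2r+k+g_jr$ for $1\leq j<M$. Let $W^j\coloneqq W_{d_j+g_j^2r}$, so that $W^1\subseteq\dots\subseteq W^M$, and let $d^*\coloneqq d_1+g_1^2r$. Let $\kappa_j$ be the map from Lemma~\ref{lem:kernel} for $g_j$ and $d_j$. Define
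\[\nu(x^1,\dots,x^M)\coloneqq\prod_{j=1}^M\kappa_j\bigl(\bar w-h(x^1)-\dots-h(x^{j-1})\bigr)(x^j).\]
Summing over $x^M,x^{M-1},\dots$ in turn shows that $\nu$ has weight $1$.

(1) Expand the $\kappa_j$ into monomials. In each resulting product, the factor in $x^j$ is an element of $\cM_{d_j}$ times a polynomial in $h(x^j)$ of degree at most $g_{j+1}+\dots+g_M<g_j$. By \ref{P1} it lies in $\cM_{2k}$.

(2) Define polynomials on $\Fp^I$ by $\varphi_M(w)\coloneqq w_i$ and
\[\varphi_{j-1}(w)\coloneqq\E_{\kappa_j(w)}\bigl[f_j\cdot\varphi_j(w-h)\bigr].\]
We have to show that $\varphi_0(\bar w)=0$. By downward induction, $\varphi_j$ has degree at most $g_j$. Moreover $\varphi_j(0)=0$, because $\kappa_j(0)=\delta_z$ and $h(z)=0$.

If $f_j=1$, then Lemma~\ref{lem:kernel} gives $\varphi_{j-1}(w)=\varphi_j(w-w)=0$ for all $w\in W^j$. It therefore suffices to show for $1\leq j<M$ that if $\varphi_j$ vanishes on $W^{j+1}$, then $\varphi_{j-1}$ vanishes on $W^j$. Write $\varphi_j=\sum_c\ell_c\psi_c$ as in \eqref{eq:divide}, with $W=W^{j+1}$. For $w\in W^j$ we have $\ell_c(w)=0$, and thus
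\[\varphi_{j-1}(w)=-\sum\nolimits_c\E_{\kappa_j(w)}\bigl[f_j\,\psi_c(w-h)\cdot\ell_c(h)\bigr].\]
The function $f_j\,\psi_c(w-h)$ has width $k+g_jr$. By \eqref{eq:forms} and the choice of $d_j$, every summand is zero.
\end{proof}

\subsection{Translations that generate a $p$-group}

The next lemma plays the role of Sylow's theorem.

\begin{lemma}\label{lem:sylow}
Let $(F;m)$ be a solvable Mal'cev algebra, let $o\in F$, and let $\lambda\colon F\to\Fp^N$ be a homomorphism. There is an idempotent unary polynomial $e$ with $\lambda e=\lambda$ such that the maps $T_a\colon x\mapsto e(m(x,o,a))$, for $a\in F$, permute $e(F)$ and generate a $p$-group on it.
\end{lemma}
\begin{proof}
Call a unary polynomial $f$ \emph{neutral} if $\lambda f=\lambda$. Choose an idempotent neutral $e$ whose image $U$ is as small as possible. If $f$ is neutral, then $ef$ permutes $U$, since its idempotent power is neutral and has its image inside $U$. Each $T_a$ shifts $\lambda$ by a constant, so $T_a^p$ is neutral, and $T_a$ permutes $U$.

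Suppose that a product $\tau$ of the maps $T_a$ has prime order $q\neq p$ on $U$. It shifts $\lambda$ by a constant that is annihilated by $q$, so it is neutral. By \ref{M3} there is a chain of congruences of $F$ whose factors are abelian of prime exponent. Since $\tau$ is not the identity on $U$, the chain has a factor $\beta/\alpha$, say of exponent $\ell$, such that $\tau(x)\mathrel\beta x$ for all $x\in U$, while $\tau(u)$ and $u$ are not $\alpha$-related for some $u\in U$. Define
\[
f(x)\coloneqq
\begin{cases}
cx+(1-c)u&\text{if $\ell\neq p$, where $c\equiv1\bmod p$ and $c\equiv0\bmod\ell$,}\\[2pt]
(1-qc)x+\sum_{i=0}^{q-1}c\,\tau^i(x)&\text{if $\ell=p$, where $qc\equiv1\bmod p$.}
\end{cases}
\]
In both cases $f$ is neutral, and computing in the $\beta$-block of $u$ modulo $\alpha$ gives $f(u)\mathrel\alpha f(\tau(u))$. So the permutation $ef$ of the finite set $U$ preserves $\alpha$ but merges two of its classes. This is impossible.
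\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:fibre}]
Apply Lemma~\ref{lem:chain} with $M\coloneqq n^k$ to obtain $d^*$, and then $\nu$ for $\bar w=\E_\mu h$. Let $b^1,\dots,b^N$ be all pseudo-solutions of degree $k$. Let $F$ be the free algebra on generators $o,y_1,\dots,y_N$ in the variety generated by $\Fp$ and the $D_v$. It is finite and solvable. Let $\lambda\colon F\to\Fp^N$ send $o$ to zero and the $y_l$ to the unit vectors.

Take $e$ from Lemma~\ref{lem:sylow} and write $e(x)=\varepsilon(x,o,y_1,\dots,y_N)$ with a term $\varepsilon$. Evaluating $\lambda e=\lambda$ at $o$ and at $y_1$ shows that $\varepsilon$ acts on $\Fp$ as the first projection. For $\boldsymbol c\in D_V^N$ and $x^1,\dots,x^M\in D_V$ put
\[\omega_0\coloneqq\varepsilon(z,z,\boldsymbol c),\qquad\omega_j\coloneqq\varepsilon\bigl(m(\omega_{j-1},z,x^j),z,\boldsymbol c\bigr).\]
Let $\mu'$ be the image of $b^1\otimes\dots\otimes b^N\otimes\nu$ under $\omega_M$. By \ref{P2}, it is a pseudo-solution of $\cS$ of degree $k$. It remains to show that $\E_{\mu'}[f\cdot(\bar w_i-h_i)]=0$ whenever $t_i\subseteq t$, $|t|\leq k$, and $f$ depends only on the variables in $t$.

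Let $X\subseteq D_t$ be the union of the supports of the marginals $a_t$ with $a\in\cM_{2k}$. The marginal of $\nu$ on $D_t^M$ is supported on $X^M$. By \ref{P1}, for every $u\in X$ some $b^l$ has marginal $\delta_u$ on $t$. Fix $\boldsymbol c\in D_t^N$ with each $c_l$ in the support of $b^l_t$. Then every element of $X$ occurs in $\boldsymbol c$.

Hence $X$ lies in the image of the homomorphism $F\to D_t$ given by $o\mapsto z_t$ and $y_l\mapsto c_l$. The maps $T_a$ induce permutations $T_x$, for $x\in X$, of the image $U'$ of $e(F)$. They generate a $p$-group, and $\omega_M=T_{x^M}\cdots T_{x^1}\omega_0$. A $p$-group acts unipotently on the $\Fp$-vector space with basis $U'$, which has dimension at most $M$. Therefore
\[(T_{x^M}-1)\cdots(T_{x^1}-1)=0 .\]
Expanding this product shows that, on $X^M$, the function $f(\omega_M)$ is a sum of functions each of which is independent of some $x^j$. Furthermore $h_i(\omega_M)=\sum_jh_i(x^j)$, because all arguments satisfy $R_i$ and $\varepsilon$ is a projection on $\Fp$. By Lemma~\ref{lem:chain}(2), the total contribution of $\boldsymbol c$ is zero.
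\end{proof}

\section{Systems with a single obstructing prime}\label{sec:primary}

We now show that pseudo-solutions modulo $p$ are exact as soon as all obstructions that they can reach have characteristic $p$. Obstructions of other characteristics are allowed to exist elsewhere in the system.

\begin{definition}
Let $Z$ be a subalgebra of a Mal'cev algebra. An element $u$ is \emph{$p$-separated} from $Z$ if there are a subalgebra $K\supseteq Z\cup\{u\}$ and congruences $\alpha\subseteq\beta$ of $K$ such that $\beta/\alpha$ is abelian of exponent $p$, and $u$ is $\beta$-related to some element of $Z$ but $\alpha$-related to none.
\end{definition}

\begin{example}\label{ex:top}
If $\pi$ is a top of $(Z,u)$, witnessed by $g$, then $u$ is $p(\pi)$-separated from $Z$. Take for $\alpha$ the kernel of $g$ and for $\beta$ the preimage of $\beta_\pi$. \eoe
\end{example}

\begin{definition}
Let $\cS$ be a satisfiable system and let $P$ assign a subalgebra $P_t$ of $D_t$ to every scope $t$. We write $\cS+P$ for $\cS$ with the additional constraints $(t,P_t)$. For a subsystem $\cS'$ of $\cS$ and a scope $t$, put $Z\coloneqq\Sol(\cS')_t$ and call the elements of $\langle Z\cup P_t\rangle\setminus Z$ \emph{excluded}. The pair $(\cS,P)$ is \emph{$p$-primary} if, for all $\cS'$ and $t$, every excluded element is $p$-separated from $Z$.
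\end{definition}

Enlarging $P_t$ to $\langle P_t\cup\Sol(\cS)_t\rangle$ does not change the excluded elements.

\subsection{Retracts and fibres}

Suppose that $P_t\supseteq\Sol(\cS)_t$ for all $t$, and let $e$ be an idempotent unary polynomial of $D_V$ with parameters in $\Sol(\cS)$. It acts on each $D_t$ and preserves all constraints of $\cS+P$. Put $U_t\coloneqq e(D_t)$. Let $e\cS$ have the domains $(U_v;e\circ m)$ and the constraints $(t,R\cap U_t)$, and let $(eP)_t\coloneqq P_t\cap U_t$. Then $e$ maps pseudo-solutions of $\cS+P$ to pseudo-solutions of $e\cS+eP$ of the same degree. For every subsystem $\cS'$ we have
\begin{equation}\label{eq:retract}
\Sol(e\cS')_t=e(\Sol(\cS')_t)=\Sol(\cS')_t\cap U_t .
\end{equation}

\begin{lemma}\label{lem:retract}
In this situation $e\cS$ is a plain system. If, for all $\cS'$ and $t$, the excluded elements that lie in $U_t$ are $p$-separated from $\Sol(\cS')_t$, then $(e\cS,eP)$ is $p$-primary.
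\end{lemma}
\begin{proof}
The operation $e\circ m$ is a Mal'cev operation on $U_t$. Let $K$ be a subalgebra of $D_t$ that contains the parameters of $e$, and let $\beta/\alpha$ be an abelian factor of $K$. Both congruences restrict to $K\cap U_t$. For $\beta$-related $x,y,y'\in K\cap U_t$, equation \eqref{eq:abelian} gives
\[e(m(x,y,y'))\mathrel\alpha m(ex,ey,ey')=m(x,y,y').\]
So the two operations agree modulo $\alpha$ on $\beta$-related triples. As $e\circ m$ satisfies \eqref{eq:abelian}, the restricted factor is abelian, and it has exponent $p$ if $\beta/\alpha$ does. With $K=D_v$ this shows that the new domains are solvable.

An element $u$ that is excluded for $e\cS'$ is excluded for $\cS'$, by \eqref{eq:retract} and because $e$ preserves $\langle Z\cup P_t\rangle$. Let $K,\alpha,\beta$ separate it from $Z=\Sol(\cS')_t$. If $u\mathrel\beta y$ with $y\in Z$, then $u=e(u)\mathrel\beta e(y)\in Z\cap U_t$. Hence the restrictions of $\alpha$ and $\beta$ separate $u$ from $Z\cap U_t$.
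\end{proof}

\begin{lemma}\label{lem:restrict}
Let $\cS$ be plain and $(\cS,P)$ be $p$-primary. For each $v$, let $B_v$ be a nonempty fibre of a homomorphism $h_v\colon D_v\to\Fp$. Let $\cS^B$ and $P^B$ be obtained by restricting everything to the domains $B_v$. Then $(\mathcal T,P^B)$ is $p$-primary for every satisfiable subsystem $\mathcal T$ of $\cS^B$.
\end{lemma}
\begin{proof}
Let $\cS'$ be a subsystem of $\cS$ whose restriction is satisfiable. Put $Y\coloneqq\Sol(\cS')$ and $Y^B\coloneqq Y\cap B_V$, and let $u\in\langle Y^B_t\cup P^B_t\rangle\setminus Y^B_t$. It suffices to separate $u$ from $Y^B_t$ inside $D_t$, since the witnesses can be restricted to $B_t$.

If $u\in Y_t$, let $K\coloneqq Y_t$ and let $\alpha=\beta$ be equality. Otherwise some $K,\alpha,\beta$ separate $u$ from $Y_t$, and we discard the $\beta$-blocks that miss $Y_t$. If $u$ is $\beta$-related to an element of $Y^B_t$, then we are in the second case, and $K,\alpha,\beta$ separate $u$ from $Y^B_t$.

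Suppose it is not. The set $Y^B$ is a block of the kernel of $(h_v)_v\colon Y\to\Fp^V$. By \ref{M1}, the surjection $Y\to K/\beta$ maps this kernel to a congruence $\gamma$ and maps $Y^B$ onto a $\gamma$-block. This block does not contain $u/\beta$. The quotient by $\gamma$ is a homomorphic image of a subalgebra of $\Fp^V$. So the preimage of $\gamma$ and the full congruence of $K$ separate $u$ from $Y^B_t$.
\end{proof}

\subsection{Exactness of the relaxation}

\begin{theorem}\label{thm:primary}
For all $n$ and $p$ there is a number $d(n,p)\geq r$ with the following property. Let $\cS$ be a plain system with domains of size at most $n$, let $(\cS,P)$ be $p$-primary, and let $\mu$ be a pseudo-solution of $\cS+P$ modulo $p$ of degree $d(n,p)$. Then $\mu_s$ is supported on $\Sol(\cS)_s$ for every scope $s$.
\end{theorem}
\begin{proof}
We use induction on $n$. The case $n=1$ is trivial. For $n\geq2$ put $k\coloneqq d(n-1,p)$, $d^*\coloneqq d^*(k,n,p)$, and $d(n,p)\coloneqq d^*+r$.

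Suppose that the statement fails. After conditioning we have a pseudo-solution $\mu$ of degree $d^*$ that is supported on $\{x\mid x_s=u\}$, where $u\notin Z\coloneqq\Sol(\cS)_s$. Among all such data $(\cS,P,\mu,s,u)$, with $(\cS,P)$ as in the statement, choose one for which $\sum_v|D_v|$ is minimal. We may assume that $P_t\supseteq\Sol(\cS)_t$ for all $t$. Since $u\in P_s$, some $K,\alpha,\beta$ separate $u$ from $Z$. Choose $z\in\Sol(\cS)$ with $z_s\mathrel\beta u$.

\emph{Every domain with at least two elements maps onto $\Fp$.} By solvability, such a domain $D_v$ maps onto $\mathbb F_q$ for some prime $q$. Suppose that $q\neq p$. Choose $c\equiv1\bmod p$ with $c\equiv0\bmod q$, and let $e$ be the idempotent power of $x\mapsto cx+(1-c)z$. Then $e(D_v)$ lies in one fibre over $\mathbb F_q$, so $e(D_v)\neq D_v$. On the other hand $e(u)\mathrel\alpha u$, so $e(u)\notin Z$. By Lemma~\ref{lem:retract}, applying $e$ gives data with smaller domains, a contradiction.

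Thus there are homomorphisms $h_v\colon D_v\to\Fp$ with $h_v(z_v)=0$ that are surjective unless $|D_v|=1$. Modulo $\alpha$, the subalgebra $R_0\coloneqq\langle z_s,u\rangle$ of $D_s$ is the line through two distinct points of an $\Fp$-vector space. So there is a homomorphism $h_0\colon R_0\to\Fp$ with kernel $\alpha|_{R_0}$, $h_0(z_s)=0$, and $h_0(u)=1$.

Add the constraints $(s,R_0)$ and $(\{v\},D_v)$ to $\cS+P$. The resulting system has the solution $z$ and the pseudo-solution $\mu$, and $\E_\mu h_0=1$. Apply Lemma~\ref{lem:fibre} to $h_0$ and all the $h_v$. We obtain fibres $B_v$ of the $h_v$, each nonempty and of size at most $n-1$, and a pseudo-solution $\mu'$ of degree $k$ whose marginals on at most $k$ variables are supported inside these fibres. Taking its image under arbitrary retractions $D_v\to B_v$ of sets does not change these marginals. So we may regard $\mu'$ as a pseudo-solution of $\cS^B+P^B$. The support of $\mu'_s$ is nonempty and lies in $h_0^{-1}(1)$. Its elements are $\alpha$-related to $u$, so none of them is in $Z$.

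\emph{The system $\cS^B$ is satisfiable.} Let $\mathcal T$ be a satisfiable subsystem, for instance the empty one, and let $(t,R)$ be any constraint of $\cS^B$. By Lemma~\ref{lem:restrict} and the induction hypothesis, the nonempty support of $\mu'_t$ is contained in $\Sol(\mathcal T)_t$. It is also contained in $R$. Hence $\mathcal T$ stays satisfiable when $(t,R)$ is added, and we can add all constraints one at a time.

Finally, the induction hypothesis for $\cS^B$ shows that $\mu'_s$ is supported on $\Sol(\cS^B)_s\subseteq Z$. This is a contradiction.
\end{proof}

\section{The algorithm}\label{sec:upper}

Let $d$ be the maximum of $r$ and the numbers $d(|A|,p(\pi))$ for $\pi\in\Prim(\bA)$. We define one test for each primitive pair, starting from the top of the poset.

\begin{definition}
For an instance $\mathcal I$ of $\CSP(\A)$ and a scope $t$, put
\[P^\pi_t(\mathcal I)\coloneqq A^t\cap\bigcap_{\pi'>\pi}Q^{\pi'}_t(\mathcal I).\]
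Let $Q^\pi_s(\mathcal I)$ be the set of all $u\in A^s$ such that $\mathcal I+P^\pi(\mathcal I)$ has a pseudo-solution $\mu$ modulo $p(\pi)$ of degree $d$ with $\mu_s=\delta_u$.
\end{definition}

By induction and \ref{P2}, the sets $P^\pi_t(\mathcal I)$ and $Q^\pi_t(\mathcal I)$ are subalgebras of $\bA^t$. They contain $\Sol(\mathcal I)_t$, and they can only grow when constraints are removed from $\mathcal I$.

\begin{lemma}\label{lem:complexity}
The problem of deciding whether $u\in Q^\pi_s(\mathcal I)$ is in $\cC(\pi)$.
\end{lemma}
\begin{proof}
By induction, polynomially many queries to the classes $\cC(\pi')$ with $\pi'>\pi$ determine $P^\pi(\mathcal I)$. Take the values of the marginals $\mu_t$ with $|t|\leq d$ as unknowns. The required conditions on them, together with their consistency under summation, form a linear system over $\mathbb F_{p(\pi)}$ that can be written down in logspace. Every consistent family consists of the marginals of a function on $A^V$: for a fixed $o\in A^V$ take
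\[\sum_{|t|\leq d}\ \sum_{t'\subseteq t}(-1)^{|t\setminus t'|}\,\mu_{t'}\otimes\delta_{o_{V\setminus t'}} .\]
So it suffices to test the linear system for feasibility.
\end{proof}

The next lemma is where the order of $\Prim(\bA)$ meets the algorithm. After a suitable retraction, only pairs above $\pi$ can interfere with the test for $\pi$.

\begin{lemma}\label{lem:complete}
Let $\mathcal I$ be satisfiable, $Z\coloneqq\Sol(\mathcal I)_s$, and $u\in A^s\setminus Z$. If $\pi$ is a top of $(Z,u)$, then $u\notin Q^\pi_s(\mathcal I)$.
\end{lemma}
\begin{proof}
We use induction from the top of the poset. Let $\pi=(K,S)$ be witnessed by $g\colon\langle Z,u\rangle\to K$. Let $\Pi$ be the monoid of unary polynomials of $\bA^V$ with parameters in $\Sol(\mathcal I)$. Each of them acts on every $A^t$ and, through $g$, on $K$. Let $\Gamma$ be the submonoid of those that fix $g(u)$. Choose an idempotent $e\in\Gamma$ with an image of minimal size, and put $U_t\coloneqq e(A^t)$. For $f\in\Gamma$, minimality implies that some power of $ef$ is the identity on every $U_t$.

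\emph{Claim.} Let $\mathcal I'$ be a subsystem of $\mathcal I$, let $Z'\coloneqq\Sol(\mathcal I')_t$, and let $u'\in U_t\setminus Z'$. Then every top $\pi'$ of $(Z',u')$ satisfies $\pi'\geq\pi$.

Let $\pi'=(K',S')$ be witnessed by $g'$. Since $Z'\supseteq\Sol(\mathcal I)_t$, the monoid $\Pi$ acts on $K'$ and preserves $S'$. Consider the subalgebra
\[R\coloneqq\{(g'(fu'),\,g(fu))\mid f\in\Pi\}\]
of $K'\times K$, and put $R[S']\coloneqq\{y\mid(x,y)\in R\text{ for some }x\in S'\}$. The constant polynomials show that $R[S']\supseteq S$. As $R$ also contains $(g'(u'),g(u))$, it projects onto $K$.

Suppose that $g'(fu')\in S'$ and $g(fu)\notin S$ for some $f\in\Pi$. Since $S=g(Z)$ is maximal, there is $f'\in\Pi$ with $g(f'fu)=g(u)$. Then $f'f\in\Gamma$, so some power of $ef'f$ fixes $u'$. But every positive power maps $g'(u')$ into $S'$, whereas $g'(u')\notin S'$. Therefore $R[S']=S$.

By \ref{M1}, the relation $\theta\coloneqq\{(y,y')\mid(x,y),(x,y')\in R\text{ for some }x\}$ is a congruence of $K$. If $(x,y),(x,y'),(x_0,y)\in R$ with $x_0\in S'$, then applying $m$ gives $(x_0,y')\in R$. So $S$ is a union of $\theta$-blocks, and $\theta$ is equality because $\pi$ is primitive. Thus $R$ is the graph of a homomorphism that witnesses $\pi\leq\pi'$. This proves the claim.

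Put $P\coloneqq P^\pi(\mathcal I)$, and let $u'\in U_t$ be excluded for a subsystem $\mathcal I'$. Then $u'\in\langle Z'\cup P_t\rangle\subseteq P^\pi_t(\mathcal I')$. By Lemma~\ref{lem:top} and the claim, $(Z',u')$ has a top $\pi'\geq\pi$. If $\pi'>\pi$, then $u'\in Q^{\pi'}_t(\mathcal I')$, contrary to the induction hypothesis. So $\pi'=\pi$, and $u'$ is $p(\pi)$-separated from $Z'$ by Example~\ref{ex:top}. By Lemma~\ref{lem:retract}, the pair $(e\mathcal I,eP)$ is $p(\pi)$-primary.

If $u\in Q^\pi_s(\mathcal I)$, then $e\mathcal I+eP$ has a pseudo-solution of degree $d$ with marginal $\delta_{e(u)}$ on $s$. Theorem~\ref{thm:primary} gives $e(u)\in Z$. This contradicts $g(e(u))=g(u)\notin S$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Hardness is Corollary~\ref{cor:lower}. For membership we show that an instance $\mathcal I$ is unsatisfiable if and only if it has a constraint $(s,R)$ such that
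\[R\cap\bigcap_{\pi\in\Prim(\bA)}Q^\pi_s(\mathcal I)=\emptyset .\]
By Lemma~\ref{lem:complexity}, this condition can be tested in $\cC(\bA)$.

If $\mathcal I$ has a solution, then its projection to $s$ lies in the intersection. Otherwise, let $\mathcal I'$ be a maximal satisfiable subsystem and let $(s,R)$ be a constraint outside it. Then $R$ is disjoint from $Z\coloneqq\Sol(\mathcal I')_s$. For $u\in R$ choose a top $\pi$ of $(Z,u)$. By Lemma~\ref{lem:complete} we have $u\notin Q^\pi_s(\mathcal I')$, and hence $u\notin Q^\pi_s(\mathcal I)$.
\end{proof}

\section{Coset structures of solvable groups}\label{sec:groups}

Let $G$ be a finite solvable group. Finite Mal'cev algebras are finitely related~\cite{AMM}. So for large $r$, the structure whose relations are all cosets of subgroups of $G^j$ with $j\leq r$ has as polymorphisms exactly the term operations of $\mathbf G\coloneqq(G;xy^{-1}z)$. It is a solvable template, and we write $\CSP(G)$ for its CSP.

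Subalgebras of powers of $\mathbf G$ are cosets, and homomorphisms between them are group homomorphisms up to translations. Hence a primitive pair is a group $K$ with a maximal subgroup $S$ that contains no nontrivial normal subgroup of $K$. In other words, $K$ is a primitive permutation group with point stabiliser $S$. Since $K$ is solvable, it has a unique minimal normal subgroup $N$, this subgroup is its own centraliser, and $K=N\rtimes S$. The label is the prime that divides $|N|$.

\begin{lemma}\label{lem:grouppairs}
The primitive pairs of $\mathbf G$ are the pairs $(N\rtimes H/C_H(N),\,H/C_H(N))$, where $H$ is a subgroup of $G$ and $N$ is a chief factor of $H$.
\end{lemma}
\begin{proof}
Let $K=N\rtimes S$ be a primitive quotient of a subgroup $H'$ of $G^r$. Apply the Jordan--H\"older theorem to the series obtained by intersecting the kernels of the coordinate projections one after another. It shows that the $H'$-module $N$ is a chief factor of the image $H$ of some projection. The module determines the pair.

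Conversely, let $N=N_1/N_0$ be a chief factor of $H$. The group $\{(x,y)\in H^2\mid xy^{-1}\in N_1\}$ maps onto $N\rtimes H/C_H(N)$ by $(x,y)\mapsto(xy^{-1}N_0,\,yC_H(N))$.
\end{proof}

\begin{example}
If $G$ is nilpotent, then the poset is the antichain of the pairs $(\Z_p,1)$ with $p$ dividing $|G|$. So $\CSP(G)$ is complete for logspace with oracles for the corresponding classes $\ModL p$. The nilpotency class plays no role. \eoe
\end{example}

\begin{example}
The poset for $\Sym_4$ is shown in Figure~\ref{fig:S4}. For instance, two different point stabilisers of $\Sym_4$ meet in a group of order two, which gives $(\Sym_3,\Z_2)<(\Sym_4,\Sym_3)$. Read from the bottom, the maximal chains have the labels $232$, $222$, $332$, and $322$. After merging equal neighbours, each of these words is a subsequence of $232$. Hence $\CSP(\Sym_4)$ is complete for $\PL^{\ModL3^{\PL}}$.

The posets for $\Sym_3$ and $\Alt_4$ consist of the two minimal elements and one element of the middle row. So $\CSP(\Sym_3)$ is complete for $\PL^{\ModL3}$, and $\CSP(\Alt_4)$ is complete for $\ModL3^{\PL}$. \eoe
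\end{example}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[yscale=0.8]
\node (a) at (0,0) {$(\Z_2,1):\mathbf 2$};
\node (b) at (4,0) {$(\Z_3,1):\mathbf 3$};
\node (c) at (0,1.6) {$(\Sym_3,\Z_2):\mathbf 3$};
\node (d) at (4,1.6) {$(\Alt_4,\Z_3):\mathbf 2$};
\node (e) at (2,3.2) {$(\Sym_4,\Sym_3):\mathbf 2$};
\path (a) edge (c) (a) edge (d) (b) edge (c) (b) edge (d) (c) edge (e) (d) edge (e);
\end{tikzpicture}
\caption{The primitive pairs of $\Sym_4$ with their labels.}
\label{fig:S4}
\end{figure}

Every pattern of alternations occurs. The following is a version for solvable groups, with prescribed primes, of the hardness statement in~\cite{AKV}.

\begin{corollary}\label{cor:words}
Let $p_1,\dots,p_k$ be primes with $p_i\neq p_{i+1}$ for all $i<k$. There is a solvable group $G$ such that $\Prim(\mathbf G)$ contains a chain $\pi_1<\dots<\pi_k$ with these labels. In particular, $\CSP(G)$ is hard for the class obtained by giving $\ModL{p_1}$ an oracle for $\ModL{p_2}$, which has an oracle for $\ModL{p_3}$, and so on.
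\end{corollary}
\begin{proof}
Start with $\pi_1\coloneqq(\Z_{p_1},1)$. Suppose that $\pi_i=(K,S)$ with $K=N\rtimes S$ has been constructed, and put $q\coloneqq p_{i+1}$. Factor the permutation module $\mathbb F_q[K/S]$ by the constant vectors, and let $N'$ be an irreducible quotient of the result. The group $N$ is transitive on $K/S$ and has order prime to $q$, so it fixes no nonzero vector of $N'$. Hence $K$ acts faithfully on $N'$, and the image $v$ of the coset $S$ has stabiliser exactly $S$.

The pair $\pi_{i+1}\coloneqq(N'\rtimes K,K)$ is primitive and has label $q$. The subgroup $vKv^{-1}$ meets $K$ in $S$ and projects isomorphically onto $K$. So $\pi_i<\pi_{i+1}$. Let $G$ be the group of $\pi_k$.
\end{proof}

\section{Conclusion}

For solvable templates, the complexity of the CSP up to logspace Turing reductions is given by a finite poset labelled by primes. By Corollary~\ref{cor:words}, even two primes give infinitely many different degrees, unless the oracle hierarchy built from them collapses. Whether it collapses is an open problem of complexity theory, and we prove no separation.

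Our argument stops short of all Mal'cev templates. The induction in Theorem~\ref{thm:primary} shrinks a domain by passing to a retract or to a fibre over $\Fp$. A non-abelian simple quotient forces one to pass to arbitrary subalgebras, and we do not know an analogue of Lemma~\ref{lem:restrict} for these.

\begin{question}
Does Theorem~\ref{thm:main} extend to all templates with a Mal'cev polymorphism, with deterministic logspace in place of $\ModL p$ at the non-abelian pairs?
\end{question}

Turing reductions hide the way in which the answers of the different tests are combined at the end of the algorithm.

\begin{question}
What is the complexity of the CSP of a solvable template up to logspace many-one reductions?
\end{question}

\end{document}
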